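\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oB}{\overline{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\mer}{\mathrm{mer}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\ch}{ch}

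\begin{document}

\title[Chern numbers of strata]{The Chern numbers of the moduli spaces of abelian differentials and completed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all logarithmic Chern numbers of the moduli spaces of multi-scale differentials, for every holomorphic or meromorphic signature. They are read off from the solution of a triangular system of equations whose coefficients are completed cycles of the symmetric groups. The system involves neither level graphs nor integrals.

The main step is a closed formula for the top self-intersection of the tautological class on all meromorphic strata, and for its generating series in the presence of global residue conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A projectivized stratum $B$ of abelian differentials has a smooth compactification $\oB$ by multi-scale differentials, with normal crossing boundary $D$ (\cite{BCGGM}). Costantini, M\"oller and Zachhuber \cite{CMZ} computed the Chern character of $\Omega^1_{\oB}(\log D)$. They deduced a formula for the top Chern number, which is the orbifold Euler characteristic up to sign. It is a sum over level graphs of products of top powers of $\xi=c_1(\mathcal O(-1))$, and these integrals have to be evaluated by computer.

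The level graph formula was extended to linear submanifolds in \cite{CMS}. The Euler characteristic was then found in closed form, for minimal strata in \cite{CSS} and for all strata of $k$-differentials in \cite{CGMSS}. These closed forms concern one Chern number. For the remaining ones, such as the log canonical volume $(K+D)^{\dim B}$, we know of no general method in the literature other than enumerating level graphs and integrating. This paper determines all of them.

We say that a zero of order $a-1$ has \emph{index} $a\ge1$ and that a pole of order $b+1$ has \emph{index} $b\ge0$. Let $B_{\ba,\bb}$ be the projectivized stratum whose labelled zeros and poles have indices $\ba=(a_1,\dots,a_n)$ and $\bb=(b_1,\dots,b_r)$. We write $B_\ba$ if there are no poles. For a series $Q(x)=1+q_1x+q_2x^2+\cdots$ put
\[
Q(\oB)=\int_{\oB}\prod_i Q(x_i),
\]
where the $x_i$ are the Chern roots of $T_{\oB}(-\log D)$. The coefficient of $q_{\nu_1}q_{\nu_2}\cdots$ is the Chern number given by the monomial symmetric function $m_\nu$, so $Q(\oB)$ records all logarithmic Chern numbers. The choice $Q=1+x$ gives $\chi(B)$, and $Q=e^{-x}$ gives $(K+D)^d/d!$ with $d=\dim B$.

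The answer uses two families of functions of a partition $\lambda$ and a parameter $c$. The first consists of the shifted power sums
\[
p_a=\sum_{i\ge1}\Bigl((\lambda_i-i+\tfrac12+c)^a-(-i+\tfrac12+c)^a\Bigr)+\frac{\sB_{a+1}(c+\frac12)}{a+1}\qquad(a\ge0),
\]
where $\sB_m$ is the Bernoulli polynomial. The second consists of the normalized characters
\[
\Sigma_\bb=c^{\,m}\,\frac{|\lambda|!}{(|\lambda|-|\bb|)!}\,\frac{\chi^\lambda(\bb^+,1^{|\lambda|-|\bb|})}{\dim\lambda}.
\]
Here $\bb$ has $m$ entries equal to zero, $\bb^+$ is the tuple of its other entries, $|\bb|=\sum b_j$, and $\Sigma_\bb=0$ if $|\lambda|<|\bb|$. By \cite{KO} the $\Sigma_\bb$ form a basis of the polynomial ring $\bQ[p_0,p_1,\dots]$. We can therefore write
\begin{equation}\label{eq:G}
p_{a_1}\cdots p_{a_n}=\sum_\bb G_\ba^\bb\,\Sigma_\bb .
\end{equation}
Sums over tuples are always over unordered tuples. If all $a_i$ are positive, the right-hand side is $\Sigma_\ba$ plus terms with $|\bb|<|\ba|$. For $n=1$ and $c=0$ these expansions are, up to normalization, the \emph{completed cycles} of \cite{OP}.

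Let $\cR=\bQ[[t_0,t_1,\dots]]$ and $\bar a=\max(a,1)$. We put $\sd_a=\bar a\,\partial/\partial t_a$, $\sd_\ba=\prod\sd_{a_i}$, $t_\ba=\prod t_{a_i}$ and $\langle t,u\rangle=\sum_{a\ge0}t_au_a/\bar a$. Define a linear operator $\sG_\hbar$ on series $Z$ in the variables $t$ by
\[
(\sd_\ba\,\sG_\hbar Z)(0)=\sum_\bb \hbar^{|\bb|-|\ba|}\,G_\ba^\bb\,(\sd_\bb Z)(0).
\]

\begin{theorem}\label{thm:main}
Let $Q\in1+x\bQ[[x]]$ and $\hbar=x/Q(x)$. There are unique series
\[
\Phi^\hol=\sum_\ba\Phi_\ba\frac{t_\ba}{|\Aut\ba|},\qquad
\Phi^\mer=\sum_{\ba,\bb}\Phi_{\ba,\bb}\frac{t_\ba\,u_\bb}{|\Aut\ba|\,|\Aut\bb|},
\]
indexed by non-empty tuples with $a_i\ge1$ and $b_j\ge0$ and with coefficients in $x^{-1}\bQ[x^{-1}]$, such that
\begin{equation}\label{eq:main}
\begin{aligned}
\sG_\hbar\exp\bigl(\hbar\Phi^\hol\bigr)&=1+O(x),\\
\sG_\hbar\exp\bigl(\hbar\Phi^\hol+\langle t,u\rangle+\Phi^\mer\bigr)&=O(1)
\end{aligned}
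\end{equation}
at $x=0$, coefficientwise in $t$ and $u$. The logarithmic Chern numbers of all strata are given by
\[
Q(\oB_\ba)=-\Res_{x=0}\Phi_\ba,\qquad Q(\oB_{\ba,\bb})=-\Res_{x=0}\Phi_{\ba,\bb}.
\]
\end{theorem}

The equations \eqref{eq:main} express each coefficient as the polar part of a polynomial in $\hbar^{\pm1}$ and the earlier coefficients. Table~\ref{tab:values} lists the first holomorphic cases, labelled by the orders $\mu$ of the zeros.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|l|c|}
\hline
\mu& Q(\oB)&(K+D)^{d}\\
\hline
(0)&-\frac1{12}q_1&\frac1{12}\\
(0,0)&\frac1{24}(q_2+2q_1^2)&\frac5{24}\\
(2)&-\frac1{240}(q_3+8q_2q_1+6q_1^3)&\frac{61}{240}\\
(1,1)&\frac1{720}(q_4+13q_3q_1+9q_2^2+58q_2q_1^2+24q_1^4)&\frac{1379}{720}\\
(4)&-\frac1{8064}(19q_5+256q_4q_1+340q_3q_2+1380q_3q_1^2&\frac{407419}{8064}\\
&\qquad\quad{}+1688q_2^2q_1+3648q_2q_1^3+880q_1^5)&\\
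\hline
\end{array}
\]
\caption{Logarithmic Chern numbers in low genus}\label{tab:values}
\end{table}

\medskip
\paragraph{\bf Top powers of the tautological class.}
The main step is to evaluate the integrals
\[
v(\ba,\bb)=\int_{\oB_{\ba,\bb}}(-\xi)^{\dim B_{\ba,\bb}}
\]
that enter \cite[Theorem~1.3]{CMZ}. For holomorphic strata they were computed by Sauvaget \cite{Sau18}, who also treats related integrals with simple poles in \cite{Sau25}. The general meromorphic case is pointed out as a difficulty in \cite[Remark~6.6]{CSS}.

Extend $v$ by $v(a,a)=1/a$, and by zero on all other pairs that do not define a stratum. Let $v^\bullet(\ba,\bb)$ be the disconnected version of $v$. That is, we sum the product of the values of $v$ over all partitions of the labelled zeros and poles into groups, each containing a zero and a pole. Let
\[
W(X)=X\exp\Bigl(-\sum_{m\ge1}\frac{\sB_m(\frac12)}{m}X^{-m}\Bigr),\qquad
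\eta_a=\frac1a\sum_{m=0}^a\bigl([X^m]W^a\bigr)\bigl(p_m-p_m(\emptyset,0)\bigr).
\]

\begin{theorem}\label{thm:xi}
For all positive integers $a_1,\dots,a_n$,
\[
\eta_{a_1}\cdots\eta_{a_n}=\sum_\bb\frac{v^\bullet(\ba,\bb)}{|\Aut\bb|}\,\Sigma_\bb .
\]
\end{theorem}

Theorem~\ref{thm:general} is the version with global residue conditions.

\medskip
\paragraph{\bf Spin parity.}
If all orders are even, both theorems have analogues for the difference between the even and the odd part of the stratum, with partitions replaced by strict partitions (Theorem~\ref{thm:spin}). That result takes the spin formula of \cite{CSS} as a hypothesis, while Theorems~\ref{thm:main} and~\ref{thm:xi} are unconditional. We do not separate hyperelliptic components, and we do not treat the non-logarithmic Chern numbers of $\oB$.

\medskip
\paragraph{\bf Organization and strategy of proof.}
Section~\ref{sec:strata} turns sums over two-level graphs into compositions of generating series. Section~\ref{sec:chern} shows that the Chern numbers arise from the top $\xi$-powers by a Birkhoff factorization. The idea that a genus enters only through the choice of polar parts is taken from Coates and Givental \cite{CG}. The global residue condition makes the generating series non-linear, and in Section~\ref{sec:res} we remove it by a change of variables. A special case of this change of variables appears in the volume formulas of \cite{Sau18,CMSZ}. In Section~\ref{sec:cycles} we identify the remaining linear operators, given by the $\psi$-integrals of \cite{CSS}, with the Murnaghan--Nakayama rule, and we prove the two theorems. Section~\ref{sec:spin} deals with spin parity and Section~\ref{sec:ex} with examples.

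\section{Generalized strata and their generating series}\label{sec:strata}

\subsection{Intersection theory on generalized strata}

A \emph{generalized stratum} $B$ (\cite[Section~4.1]{CMZ}) is given by finitely many strata of connected curves, called its \emph{vertices}, and by disjoint non-empty sets of non-simple poles, called its \emph{blocks}. It parameterizes one differential for each vertex, up to simultaneous scaling, such that the residues in each block add up to zero. Poles that lie in no block are \emph{free}. We write $N=N(B)=\dim B+1$ and $h=-\xi$. The \emph{product} $B_1B_2$ is given by the disjoint union of the data, and $\one$ is the product of no factors.

A two-level graph $\Gamma\in\LG_1(B)$ without horizontal edges defines a divisor $D_\Gamma$ and two generalized strata $B_\Gamma^\top$ and $B_\Gamma^\bot$, with $N_\Gamma^\top+N_\Gamma^\bot=N$. An edge $e$ joins a zero on top level to a pole on bottom level of the same index $\kappa_e\ge1$. Let $K_\Gamma$ be the product and $\ell_\Gamma$ the least common multiple of the $\kappa_e$.

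The blocks of $B_\Gamma^\top$ are the top level parts of the blocks of $B$. Those of $B_\Gamma^\bot$ are given by the global residue condition, as follows. Join each block of $B$ to the top level vertices that it meets, and take a connected component of the resulting graph that carries no free pole. The lower ends of the edges leaving this component, together with the bottom level poles in its blocks, form a block of $B_\Gamma^\bot$ (if there are any).

We use three formulas from \cite{CMZ}. The last two go back to \cite{Sau19}. First, for classes pulled back from the two levels, \cite[Lemma~9.12]{CMZ} states that
\begin{equation}\label{eq:glue}
\ell_\Gamma\int_{D_\Gamma}\gamma^\top\gamma^\bot=\frac{K_\Gamma}{|\Aut\Gamma|}\int_{\oB_\Gamma^\top}\gamma^\top\int_{\oB_\Gamma^\bot}\gamma^\bot .
\end{equation}
Second, if $*$ is a pole of index $b$, then by \cite[Proposition~8.2]{CMZ}
\begin{equation}\label{eq:psi}
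h=b\,\psi_*+\sum_{\Gamma:\ *\text{ on bottom level}}\ell_\Gamma[D_\Gamma].
\end{equation}
Third, let $\rho$ be the sum of the residues at some free non-simple poles. Suppose that $\rho\not\equiv0$ on $B$, and let $B'$ be obtained by making these poles into a new block. By \cite[Proposition~8.3]{CMZ},
\begin{equation}\label{eq:res}
[\oB']=h-\sum_{\Gamma:\ \rho\equiv0\text{ on }B_\Gamma^\top}\ell_\Gamma[D_\Gamma],
\end{equation}
where poles on bottom level contribute zero to $\rho$.

\subsection{Weights and the gluing rule}

A \emph{weight} is an invariant $f$ of generalized strata that vanishes on empty spaces and satisfies $f(\one)=1$. It is \emph{multiplicative} if $f(B_1B_2)=f(B_1)f(B_2)$. The basic example is $v(B)=\int_{\oB}h^{N-1}$.

\begin{lemma}\label{le:mult}
The weight $v$ is multiplicative. If $B=B_1B_2$ with $B_1,B_2\ne\one$, then $\int_{\oB}\psi_*^{N-1}=0$ for every marked point $*$.
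\end{lemma}

\begin{proof}
Both $\oB$ and the $\bP^1$-bundle $\bP(\mathcal O(-1)\boxplus\mathcal O(-1))$ over $\oB_1\times\oB_2$ map birationally onto the closure of $B$ in the projectivized twisted Hodge bundle. The class $h$ is pulled back from there. The Segre class of the $\bP^1$-bundle gives $v(B)=v(B_1)v(B_2)$. If $*$ belongs to $B_1$, then $\psi_*$ is pulled back from the image of $\oB_1$ in the moduli space of curves, which has dimension less than $N-1$.
\end{proof}

A \emph{splitting} of $B$ is a two-level graph, or one of the two trivial splittings, with levels $(B,\one)$ and $(\one,B)$. The convolution of two weights is
\[
(f\star f')(B)=\sum_{\text{splittings }\Gamma}\frac{K_\Gamma}{|\Aut\Gamma|}\,f(B_\Gamma^\top)\,f'(B_\Gamma^\bot).
\]

The \emph{incidence graph} of $B$ has one edge for each pole in a block, joining that block to the vertex that carries the pole. We call $B\neq\one$ \emph{closed} if this graph is connected and there is no free pole. We call $B$ \emph{rooted} if every component of the graph carries a free pole. In particular $\one$ is rooted. Every generalized stratum is a product of closed strata and one rooted stratum.

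Let $\Aut B$ be the group of permutations of the marked points that preserve the orders, the partition into vertices and the set of blocks. Let $\cR_+\subset\cR$ consist of the series in $t_1,t_2,\dots$ without constant term. For $\phi\in\cR_+$ put
\[
\phi^B=\prod_{\text{zeros of }B}t_a\prod_{\text{blocks }I}\sd_I\phi ,
\]
where $a$ is the index of the zero and $\sd_I$ is the product of the $\sd_b$ over the indices of the poles in $I$. For a weight $f$ and $\alpha\in\cR$ we define
\[
\cS^f(\phi)=\phi+\sum_{B\text{ closed}}\frac{f(B)}{|\Aut B|}\,\phi^B,\qquad
\cS^f_\phi(\alpha)=\sum_{B\text{ rooted}}\frac{f(B)}{|\Aut B|}\,\phi^B\,\sd_{\mathrm{free}}\alpha ,
\]
where $\mathrm{free}$ denotes the set of free poles of $B$. We write $\cV=\cS^v$.

Every vertex has a zero, and only finitely many strata have given zeros. Hence each coefficient of these series is a polynomial in finitely many coefficients of $\phi$ and $\alpha$. The same will hold for all maps below. In particular they are continuous for the product topology on $\cR$, and identities between them hold over every $\bQ$-algebra.

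By the residue theorem, the condition imposed by one block of a closed stratum follows from the others. So a closed stratum with a chosen block is the same as a rooted stratum $\neq\one$ without simple poles. For $\beta\in\cR_+$ it follows that
\begin{equation}\label{eq:deriv}
\partial_\beta\,\cV(\phi)=\cV_\phi(\beta),
\end{equation}
where $\partial_\beta$ denotes the derivative with respect to $\phi$ in the direction $\beta$.

\begin{lemma}\label{le:gluing}
If $f$ is multiplicative, then
\[
\cS^{f\star f'}(\phi)=\cS^{f'}\bigl(\cS^f(\phi)\bigr)\qquad\text{and}\qquad
\cS^{f\star f'}_\phi=\cS^{f'}_{\cS^f(\phi)}\circ\cS^f_\phi .
\]
\end{lemma}

\begin{proof}
Expand $\cS^{f'}(\cS^f(\phi))$. The first summand $\cS^f(\phi)$ accounts for $\phi$ and for the splittings $(B,\one)$. Any other term consists of a closed stratum $B^\bot$ and, for each of its blocks $I$, a term of $\sd_I\cS^f(\phi)$. The latter is either $\sd_I\phi$ or comes from a closed stratum $B_I$. In the second case the Leibniz rule gives two options for each pole in $I$, of index $b$ say. It may remove a factor $t_b$, which means joining it by an edge to a zero of $B_I$, with the factor $b=\kappa_e$. Or it may be appended to a block of $B_I$.

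By the description of the blocks on bottom level, these data are the same as a closed stratum with a splitting whose levels are $\prod_IB_I$ and $B^\bot$. This correspondence is an equivalence of groupoids, so the automorphism factors agree. If both levels are non-empty, then so is the glued stratum, by the smoothing theorem of \cite{BCGGM}. In the rooted case the free poles of $B^\bot$ are distributed in the same way over a term of $\cS_\phi^f(\alpha)$.
\end{proof}

We refer to this expansion as the \emph{gluing rule}. It applies equally when some free poles are distinguished or coloured.

\section{From top $\xi$-powers to Chern numbers}\label{sec:chern}

On a generalized stratum we define
\[
D_m=\sum_{\Gamma\in\LG_1(B),\ N_\Gamma^\top=m}\ell_\Gamma[D_\Gamma],\qquad
h_j=h-\sum_{m<j}D_m\qquad(1\le j\le N).
\]
The following lemma rephrases results of \cite{CMZ}.

\begin{lemma}\label{le:roots}
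\emph{(i)} If $B=B_\ba$ or $B=B_{\ba,\bb}$, then $Q(\oB)=\int_{\oB}\prod_{j=1}^NQ(h_j)$.

\emph{(ii)} Let $\Gamma\in\LG_1(B)$ and $m=N_\Gamma^\top$. On $D_\Gamma$ the classes $h_1,\dots,h_m$ are the pullbacks of the classes of the same name on $\oB_\Gamma^\top$, and $h_{m+1}$ is the pullback of the class $h$ on $\oB_\Gamma^\bot$.
\end{lemma}

\begin{proof}
We use \cite[Theorem~1.2]{CMZ} in the form given there before Theorem~9.10. In positive degrees it says that
\[
\ch\Omega^1_{\oB}(\log D)=e^{\xi}\sum_{P\subseteq\LG_1(B)}\Bigl(N-\max_{\Gamma\in P}N_\Gamma^\top\Bigr)\prod_{\Gamma\in P}\bigl(e^{\ell_\Gamma[D_\Gamma]}-1\bigr),
\]
where the maximum over the empty set is zero. The right-hand side is the expansion of
\[
\sum_{j=1}^Ne^{-h_j}=e^\xi\sum_{j=1}^N\prod_{N_\Gamma^\top<j}\Bigl(1+\bigl(e^{\ell_\Gamma[D_\Gamma]}-1\bigr)\Bigr).
\]
This proves (i).

The class $h$ restricts to the class $h$ of the top level. For $m'<m$, the divisor $D_{m'}$ meets $D_\Gamma$ where the top level splits. By \cite[Lemma~4.6 and Proposition~4.7]{CMZ} it restricts to the pullback of $D_{m'}$ from the top level. This gives the claim for $h_1,\dots,h_m$. Distinct divisors with the same $N_\Gamma^\top$ are disjoint (\cite[Lemma~5.3]{CMZ}), so $D_m$ restricts to $\ell_\Gamma$ times the class of the normal bundle of $D_\Gamma$. By \cite[Theorem~7.1]{CMZ} this is $h_m-h^\bot$. Hence $h_{m+1}=h_m-D_m$ restricts to $h^\bot$.
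\end{proof}

Fix $Q$ and $\hbar=x/Q(x)$. We define two weights with values in $\bQ((x))$ by setting, for $B\ne\one$,
\[
v^\hbar(B)=\hbar^{-N}v(B),\qquad
\Phi(B)=-\sum_{k\ge0}x^{-k-1}\int_{\oB}h_N^k\prod_{j=1}^NQ(h_j).
\]

\begin{prop}\label{prop:birkhoff}
The weight $\Phi\star v^\hbar$ takes values in $\bQ[[x]]$, and $\Phi$ is multiplicative.
\end{prop}

\begin{proof}
If $E\in\bQ((x))$ has regular part $E_+$, then
\begin{equation}\label{eq:pair}
\Res\bigl(E\,\Phi(B)\bigr)=-\int_{\oB}E_+(h_N)\prod_{j=1}^NQ(h_j).
\end{equation}
Fix $k\ge0$. Put $E_n(x)=x^kQ(x)^n$ and $\gamma_m=Q(h_1)\cdots Q(h_m)\,E_{N-m}(h_m)$. Then
\[
\int_{\oB}\gamma_1=\Res\bigl(x^kv^\hbar(B)\bigr),\qquad
\int_{\oB}\gamma_N=-\Res\bigl(x^k\Phi(B)\bigr).
\]
For $1\le m<N$ and $n=N-m$ we have
\[
\gamma_m-\gamma_{m+1}=D_m\cdot Q(h_1)\cdots Q(h_m)\,\frac{E_n(h_m)-E_n(h_{m+1})}{h_m-h_{m+1}}.
\]
We integrate this using \eqref{eq:glue} and Lemma~\ref{le:roots}(ii). The bottom level selects the coefficient of $h_{m+1}^{n-1}$ in the difference quotient, which is $(x^k\hbar^{-n})_+$ evaluated at $h_m$. By \eqref{eq:pair} on the top level,
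\[
\int_{\oB}(\gamma_m-\gamma_{m+1})=-\sum_{N_\Gamma^\top=m}\frac{K_\Gamma}{|\Aut\Gamma|}\Res\bigl(x^k\,\Phi(B_\Gamma^\top)\,v^\hbar(B_\Gamma^\bot)\bigr).
\]
Summing over $m$ gives $\Res\bigl(x^k(\Phi\star v^\hbar)(B)\bigr)=0$ for all $k\geq 0$. This is the first claim.

For the second claim we argue as in \cite{CK}, by induction on $N$. Let $B=B_1B_2$ with $B_1,B_2\ne\one$. Splittings of $B$ are pairs of splittings of $B_1$ and $B_2$. By induction and Lemma~\ref{le:mult},
\[
(\Phi\star v^\hbar)(B)-(\Phi\star v^\hbar)(B_1)\cdot(\Phi\star v^\hbar)(B_2)=\Phi(B)-\Phi(B_1)\Phi(B_2).
\]
The left side lies in $\bQ[[x]]$ and the right side in $x^{-1}\bQ[x^{-1}]$, so both vanish.
\end{proof}

\begin{rem}
For $Q=1+x$ we have $\hbar^{-1}=1+x^{-1}$, so the proposition forces $\Phi\star v^\hbar=v$. Iterating the coefficient of $x^{-1}$ of this identity gives back \cite[Theorem~1.3]{CMZ}.
\end{rem}

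\section{Removing the global residue condition}\label{sec:res}

\subsection{Adding a pole}

For $b\ge0$ and $\phi\in\cR_+$ define an operator on $\cR$ by
\[
A_{b,\phi}(\alpha)=t_b\,\alpha+\bar b\sum_{(B,*)}\frac{\int_{\oB}(b\psi_*)^{N-1}}{|\Aut(B,*)|}\;\phi^B\,\sd_{\mathrm{free}\setminus *}\,\alpha .
\]
The sum runs over rooted strata with a distinguished free pole $*$ of index $b$.

\begin{prop}\label{prop:pole}
We have $\cV_\phi(t_b\alpha)=A_{b,\cV(\phi)}\bigl(\cV_\phi(\alpha)\bigr)$.
\end{prop}

\begin{proof}
By the Leibniz rule,
\[
\cV_\phi(t_b\alpha)=t_b\cV_\phi(\alpha)+\bar b\sum_{(B,*)}\frac{v(B)}{|\Aut(B,*)|}\,\phi^B\,\sd_{\mathrm{free}\setminus *}\,\alpha .
\]
Factor $h-b\psi_*$ out of $h^{N-1}-(b\psi_*)^{N-1}$ and apply \eqref{eq:psi} and \eqref{eq:glue}. This gives
\[
v(B)=\sum_\Gamma\frac{K_\Gamma}{|\Aut\Gamma|}\,v(B_\Gamma^\top)\int_{\oB_\Gamma^\bot}(b\psi_*)^{N_\Gamma^\bot-1},
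\]
summed over all splittings with $*$ on bottom level, including $(\one,B)$. The claim now follows from the gluing rule.
\end{proof}

The rest of this section shows that $A_{b,\phi}$ is conjugate to $A_{b,0}$, in which no residue condition occurs.

\subsection{Imposing one residue condition}

Let $\alpha\in\cR$ and $\beta\in\cR_+$. We consider generalized strata whose free poles are coloured red or blue, the blue poles being non-simple. Such a stratum is \emph{linked} if some component of its incidence graph carries poles of both colours.

Let $\rho$ be the sum of the blue residues. In period coordinates, the residues fill out an open subset of the linear space defined by the blocks and by the residue theorem at each vertex. Hence on a non-empty stratum $\rho\not\equiv0$ holds precisely when the stratum is linked. We put
\[
C_\phi(\alpha,\beta)=\sum_{B\text{ linked},\ N(B)=1}\frac{\deg\oB}{|\Aut B|}\,\phi^B\,\sd_{\mathrm{red}}\alpha\;\sd_{\mathrm{blue}}\beta,
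\qquad M_{\phi,\beta}(\alpha)=\alpha\beta+C_\phi(\alpha,\beta).
\]

\begin{prop}\label{prop:parallel}
We have $\partial_\beta A_{b,\phi}=A_{b,\phi}M_{\phi,\beta}-M_{\phi,\beta}A_{b,\phi}$.
\end{prop}

\begin{proof}
Write $A_{b,\phi}=t_b+A'$ and $C=C_\phi$. We have to show that $(\partial_\beta A')(\alpha)$ equals
\begin{multline}\label{eq:four}
\bigl[A'(\alpha\beta)-\beta A'(\alpha)\bigr]-\bigl[C(t_b\alpha,\beta)-t_bC(\alpha,\beta)\bigr]\\
+A'\bigl(C(\alpha,\beta)\bigr)-C\bigl(A'(\alpha),\beta\bigr).
\end{multline}
Each of these expressions is a sum over linked rooted strata $B$ with a distinguished red pole $*$ of index $b$. We compare the coefficients of
\[
\bar b\,|\Aut(B,*)|^{-1}\,\phi^B\,\sd_{\mathrm{red}\setminus*}\alpha\;\sd_{\mathrm{blue}}\beta .
\]

In $(\partial_\beta A')(\alpha)$ the blue poles form a block. The coefficient is $\int_{\oB'}(b\psi_*)^{N-2}$, where $B'=\{\rho=0\}$. In $A'(\alpha\beta)$ all colourings occur. The unlinked ones with a blue pole contribute zero by Lemma~\ref{le:mult}, and those without blue poles add up to $\beta A'(\alpha)$. So the first bracket has coefficient $\int_{\oB}(b\psi_*)^{N-1}$. The second bracket has coefficient $\deg\oB$ if $N=1$, and zero otherwise. The last two terms involve only strata with $N\ge2$. Since $B'$ is empty for $N=1$, this settles the case $N=1$.

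Let $N\ge2$. Combining \eqref{eq:psi} and \eqref{eq:res} gives
\[
[\oB']=b\psi_*+\sum_{\substack{*\text{ on bottom level}\\ B_\Gamma^\top\text{ linked}}}\ell_\Gamma[D_\Gamma]-\sum_{\substack{*\text{ on top level}\\ B_\Gamma^\top\text{ not linked}}}\ell_\Gamma[D_\Gamma].
\]
Multiply by $(b\psi_*)^{N-2}$ and apply \eqref{eq:glue}. A graph contributes only if the level not containing $*$ has dimension zero.

In the first sum the top level is thus a linked stratum with $N=1$, and the gluing rule gives $A'(C(\alpha,\beta))$. In the second sum the top level has a connected incidence graph by Lemma~\ref{le:mult}, so all its free poles are red. On bottom level, colour red the lower ends of the edges and the poles whose block meets the top level. Then $B$ is linked if and only if $B_\Gamma^\bot$ is, and the gluing rule gives $C(A'(\alpha),\beta)$. This accounts for all terms of \eqref{eq:four}.
\end{proof}

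For a sequence $y=(y_1,y_2,\dots)$ and $b,b'\ge0$ put
\[
X_y(w)=w+\sum_{j\ge1}y_jw^{-j},\qquad
T_{bb'}(t,y)=[w^{b+b'}]\,\frac{\sum_{a\ge1}t_aw^{a-1}}{X_y'(w)}.
\]

\begin{lemma}\label{le:chains}
Let $y_j=\sd_j\phi$, $T=T(t,y)$ and $H=(\sd_b\sd_{b'}\phi)_{b,b'\ge0}$. Then
\[
C_\phi(\alpha,\beta)=\sum_{b,b'\geq 0}\sd_b\alpha\,\bigl(T+THT+THTHT+\cdots\bigr)_{bb'}\,\sd_{b'}\beta .
\]
\end{lemma}

\begin{proof}
We recall from \cite{GT} the structure of a differential of genus zero with one zero, at least two poles and real periods. It is glued from half-planes and half-cylinders. Its saddle connections are horizontal loops, and their dual graph is a tree on the set of poles. A leaf of this tree has non-zero residue. In particular at least two residues are non-zero.

Suppose that two given poles have periods $1$ and $-1$, and that the other poles, of indices $b_1,\dots,b_k$, have residue zero. Then the tree is a path, which can be ordered in $k!$ ways. An interior pole of index $b_j$ consists of $b_j$ upper and $b_j$ lower half-planes. One of its two saddle connections borders an upper and the other a lower half-plane, which leaves $b_j$ relative positions. So there are $k!\,b_1\cdots b_k$ such differentials.

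Now let $B$ be linked and non-empty with $N(B)=1$. It is not a product, so its incidence graph is connected. The number $N(B)$ is the dimension of the space of residues plus the sum of $2g+n-1$ over the vertices, where $n$ counts the zeros of the vertex. So every vertex has genus zero and one zero, and the space of residues is a line. This means that the incidence graph is a tree with exactly one red and one blue pole. The non-zero residues lie along the path between these two poles, and by the first paragraph every vertex lies on this path. The blocks on the path have two poles and contribute the factors $H$. All other blocks are single poles.

A vertex whose poles on the path have indices $b$ and $b'$ therefore contributes
\[
\sum_{k\ge0}\ \sum_{b_1,\dots,b_k\ge1}t_{b+b'+1+\sum(b_j+1)}\prod_{j=1}^kb_jy_{b_j},
\]
where the inner sum is over ordered tuples. This is $T_{bb'}$, since $X_y'=1-\sum_jjy_jw^{-j-1}$.
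\end{proof}

\subsection{The change of variables}

Given $\phi\in\cR_+$, define series $s_b$ $(b\ge0)$ and $y_j$ $(j\ge1)$ in $\cR$ by
\begin{equation}\label{eq:sy}
y_j=(\sd_j\phi)(s),\qquad \frac{s_b}{\bar b}=[w^b]\,\Theta(w),\qquad\text{where}\quad\Theta=t_0+\sum_{a\ge1}\frac{t_a}{a}X_y(w)^a .
\end{equation}
These equations have a unique solution, found degree by degree in $t$. Every monomial in $s_b-t_b$ contains some $t_a$ with $a>b$, so $\alpha\mapsto\alpha(s)$ is an automorphism of $\cR$. We put
\[
\cK(\phi)=\phi(s)-\sum_{j\ge1}\frac{s_jy_j}{j}+\sum_{a\ge1}\frac{t_a}{a(a+1)}[w^0]X_y(w)^{a+1},\qquad
J_\phi(\alpha)=e^{\cK(\phi)}\alpha(s).
\]
The equations \eqref{eq:sy} say that the expression for $\cK(\phi)$ is stationary in $s$ and $y$. Consequently
\begin{equation}\label{eq:dK}
\partial_\beta\cK(\phi)=\beta(s).
\end{equation}

\begin{prop}\label{prop:conj}
We have $J_\phi\,A_{b,\phi}=A_{b,0}\,J_\phi$.
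\end{prop}

\begin{proof}
By \eqref{eq:sy} the part of $\Theta'(w)$ with non-negative exponents is $\sum_{a\ge1}s_aw^{a-1}$. Since $1/X_y'$ has no positive exponents,
\[
\frac{\partial}{\partial y_j}[w^b]\Theta=[w^{b+j}]\sum_{a\ge1}t_aX_y^{a-1}=[w^{b+j}]\frac{\Theta'}{X_y'}=T_{bj}(s,y).
\]
Let $\sigma_b=\partial_\beta s_b/\bar b$ and $\sd\beta=(\sd_b\beta)_{b\geq0}$. Differentiating \eqref{eq:sy} gives $\sigma=T(\sd\beta+H\sigma)$, with all series evaluated at $s$. Hence $\sigma=(T+THT+\cdots)\,\sd\beta$. By Lemma~\ref{le:chains},
\[
\partial_\beta\bigl(\alpha(s)\bigr)=\sum_b(\sd_b\alpha)(s)\,\sigma_b=C_\phi(\alpha,\beta)(s).
\]
Together with \eqref{eq:dK} this shows that $\partial_\beta J_\phi=J_\phi M_{\phi,\beta}$. By Proposition~\ref{prop:parallel} the operator $J_\phi A_{b,\phi}J_\phi^{-1}$ has derivative zero in every direction. It therefore equals its value at $\phi=0$, where $J_0$ is the identity.
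\end{proof}

\section{Completed cycles and the proofs of the main theorems}\label{sec:cycles}

\subsection{The operators without residue conditions}

Write the Schur function $s_\lambda$ as a polynomial in the power sums, and let $e_\lambda=s_\lambda(1,0,0,\dots)=\dim\lambda/|\lambda|!$. Put
\[
\sS_{\lambda,c}=e^{ct_0}\,s_\lambda(t_1+1,t_2,t_3,\dots)/e_\lambda,\qquad
\sE_{\lambda,c}=\exp\langle t,p(\lambda,c)\rangle .
\]
The Frobenius formula gives $(\sd_\bb\sS_{\lambda,c})(0)=\Sigma_\bb$. So the invertible operator $\sG=\sG_1$ maps $\sS_{\lambda,c}$ to $\sE_{\lambda,c}$.

\begin{prop}\label{prop:MN}
For all $b\ge0$ and $\alpha\in\cR$ we have $\sG(t_b\alpha)=A_{b,0}\,\sG(\alpha)$.
\end{prop}

\begin{proof}
The $\Sigma_\bb$ are linearly independent, so the $\sS_{\lambda,c}$ span a dense subspace and we may take $\alpha=\sS_{\lambda,c}$. By Lemma~\ref{le:mult} only strata with one vertex contribute to $A_{b,0}$. Note that $\sd_m$ acts on $\sE=\sE_{\lambda,c}$ as multiplication by $p_m$.

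For $b=0$ only strata with $N=1$ contribute, and $A_{0,0}=t_0+\sum_{a\ge1}t_a\sd_{a-1}$. We have $t_0\sS_{\lambda,c}=\partial_c\sS_{\lambda,c}$. Moreover $A_{0,0}\sE=\partial_c\sE$, because $p_0=c$ and $\partial_cp_a=ap_{a-1}$ for $a\geq1$. This proves the claim for $b=0$.

Let $b\ge1$ and $S(z)=\sinh(z/2)/(z/2)$. Consider a stratum of genus $g$ with $n$ marked points, so that $N=2g-2+n$. Let $k_2,\dots,k_n$ be the indices of the points other than $*$. By \cite[Theorem~1.1]{CSS} and the comparison with strata stated after it,
\begin{equation}\label{eq:CSS}
\int_{\oB}\psi_*^{N-1}=[z^{2g}]\ e^{-bzS'(z)/S(z)}\,\frac{\prod_{i=2}^nS(k_iz)}{S(z)^{N+2}} .
\end{equation}
We claim that this means
\begin{equation}\label{eq:vertex}
(A_{b,0}+\delta_{b,1})\,\sE=\frac{\sE}{b}\,[\zeta^{-1}]\ R(\zeta)\exp\Bigl(\sum_{a\ge1}t_a\frac{(\zeta+b)^a-\zeta^a}{a}\Bigr),
\end{equation}
where we expand at $\zeta=\infty$ and
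\[
R(\zeta)=\exp\int_\zeta^{\zeta+b}\Bigl(-\log\theta+\sum_{m\ge0}p_m\theta^{-m-1}\Bigr)d\theta .
\]
To see this, substitute $\zeta=b/(e^z-1)$. With $w=b/(zS(z))$ we have $\zeta=we^{-z/2}$, $\zeta+b=we^{z/2}$ and $d\zeta=-b\,dz/(zS(z))^2$. For every integer $k$,
\[
\int_\zeta^{\zeta+b}\theta^{k-1}d\theta=w^kzS(kz),\qquad
\int_\zeta^{\zeta+b}\log\theta\,d\theta=b\log w+bz\frac{S'(z)}{S(z)}.
\]
Take a monomial $t_\ba\prod_j p_{b_j}$ with $n-1$ factors, and put $N=|\ba|-|\bb|-b$. Apart from $\sE$ and the automorphism factor, its coefficient on the right of \eqref{eq:vertex} is
\[
b^N\Res_{z=0}\ z^{\,n-3-N}\,e^{-bzS'(z)/S(z)}\,\frac{\prod_iS(k_iz)}{S(z)^{N+2}}\,dz .
\]
This vanishes unless $N=2g-2+n$ for an integer $g\ge0$. In the stable range it is $b^N$ times \eqref{eq:CSS}, as required. The unstable cases $(g,n)=(0,1)$ and $(0,2)$ contribute $\delta_{b,1}$ and $t_b$. This proves \eqref{eq:vertex}.

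Stirling's series is equivalent to the formal identity
\begin{equation}\label{eq:stirling}
\int_\zeta^{\zeta+1}\Bigl(\log\theta-\sum_{m\ge1}\frac{\sB_m(c+\frac12)}{m}\theta^{-m}\Bigr)d\theta=\log\bigl(\zeta-c+\tfrac12\bigr).
\end{equation}
Let $l_i=\lambda_i-i+\frac12+c$ and let $L$ be at least $b$ plus the length of $\lambda$. By \eqref{eq:stirling} and the definition of $p_m$,
\[
R(\zeta)=\prod_{i=1}^L\frac{\zeta+b-l_i}{\zeta-l_i}\ \prod_{j=1}^{b}\frac1{\zeta-c+L+j-\frac12}.
\]
The poles of the second product cancel against the numerators with $i>L-b$. So the poles of $R$ are the points $l_i$ for which $l_i+b$ is none of the $l_j$. Replacing such an $l_i$ by $l_i+b$ gives a partition $\nu$, and these $\nu$ are exactly the partitions obtained from $\lambda$ by adding a border strip of size $b$. The formula $e_\lambda=\prod_{i<j}(l_i-l_j)/\prod_i(\lambda_i+L-i)!$ shows that
\[
\Res_{\zeta=l_i}R=b\,(-1)^{\mathrm{ht}(\nu/\lambda)}\,e_\nu/e_\lambda .
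\]
At $\zeta=l_i$ the exponential in \eqref{eq:vertex} equals $\sE_{\nu,c}/\sE_{\lambda,c}$. The residue theorem thus gives
\[
(A_{b,0}+\delta_{b,1})\,e_\lambda\sE_{\lambda,c}=\sum_\nu(-1)^{\mathrm{ht}(\nu/\lambda)}e_\nu\sE_{\nu,c}.
\]
By the Murnaghan--Nakayama rule the right-hand side is $\sG\bigl((t_b+\delta_{b,1})\,e_\lambda\sS_{\lambda,c}\bigr)$.
\end{proof}

\subsection{The top $\xi$-powers}

The starting point is the holomorphic case, due to Sauvaget (\cite{Sau18}, see also \cite[Section~10.1]{CMZ}). The number $v(B_\ba)$ vanishes if $\ba$ has more than one entry. The numbers $y_a^0=a\,v(B_{(a)})$, which are zero for even $a$, satisfy
\begin{equation}\label{eq:sauvaget}
[w^0]\,X_{y^0}(w)^m=\sB_m(\tfrac12)\qquad\text{for all }m\ge1 .
\end{equation}
For example $v(B_{(1)})=-\frac1{24}$ and $v(B_{(3)})=\frac1{640}$.

\begin{theorem}\label{thm:general}
For all $\phi\in\cR_+$ and $\alpha\in\cR$,
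\[
J_{\cV(\phi)}\bigl(\cV_\phi(\alpha)\bigr)=\sG\bigl(e^\phi\alpha\bigr).
\]
In particular $\cK(\cV(\phi))=\log\sG(e^\phi)$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:pole}, \ref{prop:conj} and~\ref{prop:MN}, the continuous operator $\sG^{-1}J_{\cV(\phi)}\cV_\phi$ commutes with multiplication by every $t_b$. It is therefore multiplication by its value at $1$, which is $Y(\phi)=\sG^{-1}\exp\cK(\cV(\phi))$. By \eqref{eq:deriv} and \eqref{eq:dK},
\[
\partial_\beta Y(\phi)=\sG^{-1}J_{\cV(\phi)}\bigl(\cV_\phi(\beta)\bigr)=\beta\,Y(\phi).
\]
Hence $Y(\phi)=e^\phi\,Y(0)$.

The series $\cV(0)=\sum_ay_a^0t_a/a$ is linear, so the solution of \eqref{eq:sy} for it has $y=y^0$. By \eqref{eq:sauvaget} we get $\cK(\cV(0))=\langle t,p(\emptyset,0)\rangle$. Thus $Y(0)=\sG^{-1}\sE_{\emptyset,0}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xi}]
By Lagrange inversion, the inverse function $w(X)$ of $X_{y^0}(w)$ satisfies $[X^{-m}]\log(w/X)=-\frac1m[w^0]X_{y^0}^m$. So it equals $W$, by \eqref{eq:sauvaget}. Let $s$ be the solution of \eqref{eq:sy} for $\cV(0)$. Then
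\[
t_0+\sum_{a\ge1}\frac{t_a}aX^a=s_0+\sum_{a\ge1}\frac{s_a}aW(X)^a+O(X^{-1}),
\]
and hence $\langle t,p-p(\emptyset,0)\rangle=s_0c+\sum_{a\geq1}s_a\eta_a$. Theorem~\ref{thm:general} for $\phi=0$ and $\alpha=\sS_{\lambda,c}$ becomes
\[
\cV_0(\sS_{\lambda,c})(s)=\exp\Bigl(s_0c+\sum_{a\ge1}s_a\eta_a\Bigr).
\]
Differentiate with respect to $s_{a_1},\dots,s_{a_n}$ at $s=0$. The right side gives $\prod\eta_{a_i}$. On the left, each derivative acts either on the variable of a zero of a vertex, or on $\sS_{\lambda,c}$ as $\sd_a/a$. The second option accounts for the convention $v(a,a)=1/a$. Since $v$ is multiplicative, the left side gives $\sum_\bb v^\bullet(\ba,\bb)\Sigma_\bb/|\Aut\bb|$.
\end{proof}

\subsection{The Chern numbers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove uniqueness. Let $\ba$ have positive entries. By the triangularity of \eqref{eq:G}, the coefficient of $t_\ba$ in the first equation of \eqref{eq:main} is a non-zero rational multiple of $\hbar\Phi_\ba$, plus an expression in coefficients with smaller $|\ba|$. This determines $\Phi_\ba$ modulo $\bQ[[x]]$, and hence determines $\Phi_\ba$. In the same way the second equation then determines the $\Phi_{\ba,\bb}$.

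For existence we take $\Phi_\ba=\Phi(B_\ba)$ and $\Phi_{\ba,\bb}=\Phi(B_{\ba,\bb})$, or zero if there is no such stratum. By Lemma~\ref{le:roots}(i) these have the residues claimed. Put $\alpha=\exp(\langle t,u\rangle+\Phi^\mer)$. Since $\Phi$ is multiplicative,
\[
\cS^\Phi(0)=\Phi^\hol\qquad\text{and}\qquad\cS_0^\Phi\bigl(e^{\langle t,u\rangle}\bigr)=\alpha .
\]
Write $\cV^\hbar$ for the maps attached to the weight $v^\hbar$. By Proposition~\ref{prop:birkhoff} and Lemma~\ref{le:gluing}, the series
\[
\phi_+=\cV^\hbar(\Phi^\hol)\qquad\text{and}\qquad\alpha_+=\cV^\hbar_{\Phi^\hol}(\alpha)
\]
have coefficients in $\bQ[[x]]$.

Let $\tau$ be the substitution $t_a\mapsto\hbar^at_a$, so that $\sG_\hbar=\tau^{-1}\sG\tau$. A generalized stratum with zeros $\ba$, poles $\bb$ and $k$ blocks has $N=|\ba|-|\bb|-k+1$ if it is closed, and $N=|\ba|-|\bb|-k$ if it is rooted. Therefore
\[
\cV(\hbar\,\tau\Phi^\hol)=\hbar\,\tau\phi_+,\qquad\cV_{\hbar\tau\Phi^\hol}(\tau\alpha)=\tau\alpha_+ .
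\]
If $(s_b,y_j)$ solves \eqref{eq:sy} for $\phi_+$, then $(\hbar^{-b}\tau s_b,\ \hbar^{j+1}\tau y_j)$ solves it for $\hbar\,\tau\phi_+$. It follows that $\cK(\hbar\,\tau\phi_+)=\hbar\,\tau\cK(\phi_+)$. Theorem~\ref{thm:general} now gives
\[
\sG_\hbar\bigl(e^{\hbar\Phi^\hol}\bigr)=e^{\hbar\cK(\phi_+)},\qquad
\sG_\hbar\bigl(e^{\hbar\Phi^\hol}\alpha\bigr)=e^{\hbar\cK(\phi_+)}\,\alpha_+(s).
\]
The series $\cK(\phi_+)$ and $\alpha_+(s)$ have coefficients in $\bQ[[x]]$, and $\hbar=O(x)$. This proves \eqref{eq:main}.
\end{proof}

\section{Spin parity}\label{sec:spin}

In this section all indices are odd, and only the variables $t_a$ and $u_a$ with odd $a$ are used. A \emph{signed} integral is the integral over the even components minus the integral over the odd components. The parity of a point of a generalized stratum is the sum of the parities at its vertices. We need the signed versions of three inputs.

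\begin{itemize}
\item[(S1)] If all $\kappa_e$ are odd, the parity along $D_\Gamma$ is the sum of the parities of the two levels. Otherwise each parity occurs for half of the prong-matchings (\cite{CSS,Wong}). Hence \eqref{eq:glue} holds for signed integrals if all $\kappa_e$ are odd, and its left-hand side vanishes otherwise.
\item[(S2)] The signed top $\xi$-powers of holomorphic strata vanish if there is more than one zero. For one zero they satisfy $[w^0]X_{y^0}^{2g}=2^{-g}\sB_{2g}(0)$ in place of \eqref{eq:sauvaget} (\cite[Section~6]{CMSZ}, \cite[Section~6]{CSS}).
\item[(S3)] The signed version of \eqref{eq:CSS} is obtained by inserting the factor $2^{-g}\cosh(z/2)$.
\end{itemize}

Statement (S3) is proved in \cite{CSS} assuming a spin refinement of the double ramification formula, for which we refer to \cite{HPS}. We keep (S3) as an explicit hypothesis.

Let $\lambda$ be a strict partition and $P_\lambda$ the Schur $P$-function. For odd $a$ put
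\[
p_a^\pm(\lambda)=2^{(1-a)/2}\Bigl(\sum_i\lambda_i^a+\frac{\sB_{a+1}(0)}{2(a+1)}\Bigr).
\]
Substitute $2^{-(a+1)/2}t_a+\frac12\delta_{a,1}$ for the $a$-th power sum in $P_\lambda$, and write the result as $e^\pm_\lambda\,\sS^\pm_\lambda$ with $\sS_\lambda^\pm(0)=1$. The functions $\Sigma_\bb^\pm(\lambda)=(\sd_\bb\sS^\pm_\lambda)(0)$ are normalized spin characters. They form a basis of $\bQ[p_1^\pm,p_3^\pm,\dots]$ with the same triangularity as in \eqref{eq:G}, see \cite{Iv}.

\begin{theorem}\label{thm:spin}
Assume \emph{(S3)}. Then Theorems~\ref{thm:main}, \ref{thm:xi} and~\ref{thm:general} hold for signed integrals, with $p_a$ and $\Sigma_\bb$ replaced by $p_a^\pm$ and $\Sigma_\bb^\pm$, and with
\[
W(X)=X\exp\Bigl(-\sum_{g\ge1}\frac{2^{-g}\sB_{2g}(0)}{2g}X^{-2g}\Bigr).
\]
\end{theorem}

\begin{proof}
By (S1) the arguments of Sections~\ref{sec:strata}--\ref{sec:res} apply with all sums restricted to odd indices. In Lemma~\ref{le:chains} all vertices have genus zero and hence even parity, and the index of each zero is automatically odd. The series $X_y$ is odd, so \eqref{eq:sy} restricts to the odd variables. Statement (S2) gives the initial value in the proof of Theorem~\ref{thm:general}. It remains to prove Proposition~\ref{prop:MN} for odd $b$.

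Let $\sE^\pm_\lambda=\exp\langle t,p^\pm(\lambda)\rangle$. In the notation of that proof,
\[
2^{-g}=2^{(b-1)/2}\prod_i2^{(1-a_i)/2}\prod_j2^{(b_j+1)/2},\qquad
\cosh(z/2)=\frac{2\zeta+b}{2\sqrt{\zeta(\zeta+b)}}.
\]
Using (S3), and \eqref{eq:stirling} with $c=-\frac12$, we find that \eqref{eq:vertex} is replaced by
\[
\Bigl(\frac{A_{b,0}}{2^{(b+1)/2}}+\frac{\delta_{b,1}}2\Bigr)\sE^\pm_\lambda
=\frac{\sE^\pm_\lambda}{4b}\,[\zeta^{-1}]\,R^\pm(\zeta)\exp\Bigl(\sum_{a\text{ odd}}\frac{t_a}{2^{(a-1)/2}}\frac{(\zeta+b)^a-\zeta^a}{a}\Bigr),
\]
where
\[
R^\pm(\zeta)=\frac{2\zeta+b}{\zeta(\zeta+1)\cdots(\zeta+b)}\prod_i\frac{(\zeta+b-\lambda_i)(\zeta+\lambda_i)}{(\zeta+b+\lambda_i)(\zeta-\lambda_i)} .
\]

Extend $P_\nu$ to sequences $\nu$ of positive integers as an alternating function. Schur's formula and Morris' rule (\cite[Section~III.8]{Mac}) state that
\[
e^\pm_\nu=\prod_i\frac1{2\,\nu_i!}\prod_{i<j}\frac{\nu_i-\nu_j}{\nu_i+\nu_j},
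\]
and that the product of $P_\lambda$ with the $b$-th power sum is
\[
\sum_\nu m_\nu P_\nu=\sum_iP_{(\lambda_1,\dots,\lambda_i+b,\dots)}+P_{(\lambda,b)}+2\sum_{0<j<b/2}(-1)^jP_{(\lambda,b-j,j)} .
\]
The three kinds of terms correspond to the points $\zeta=\lambda_i$, $\zeta=0$ and $\zeta=-j$. At each of them the residue of $R^\pm$ is $2b\,m_\nu e_\nu^\pm/e_\lambda^\pm$, and the exponential equals $\sE^\pm_\nu/\sE^\pm_\lambda$. The remaining poles are the images of these under $\zeta\mapsto-b-\zeta$, and they contribute the same amounts. The right-hand side is therefore $\sum_\nu m_\nu e_\nu^\pm\sE_\nu^\pm/e_\lambda^\pm$, and Morris' rule gives the claim.
\end{proof}

\section{Examples: Values and cross-checks}\label{sec:ex}

\subsection{Top $\xi$-powers with one zero}

For one zero we can insert the formula of \cite{OP} for the completed cycles into Theorem~\ref{thm:xi}. For a stratum with $r\ge1$ poles this gives
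\[
v(a,\bb)=\frac1{a\,|\bb|!}\sum_{m=0}^am!\,\bigl([X^m]W^a\bigr)\,[z^{m+1-|\bb|-r}]\,S(z)^{|\bb|-1}\prod_{j=1}^rS(b_jz).
\]
For the orders $(2,-2)$, $(5,-3)$ and $(8,-2,-2,-2)$ the values are $\frac18$, $\frac{21}{20}$ and $\frac{4527}{32}$. These strata have odd dimension, and the negatives of these numbers are the integrals of $\xi^{N-1}$ listed in \cite[Table~2]{CMZ}. Similarly the coefficient of $\Sigma_2$ in $\eta_2\eta_3$ is $\frac58$, which is the entry for $(2,1,-3)$.

\subsection{Holomorphic strata of small genus}

Write $a_1\cdots a_n\Phi_\ba=x^{-N}f_\ba$ with $N=|\ba|+1$, so that $f_\ba$ is a polynomial in $x$ of degree less than $N$. At $c=0$ we have
\begin{gather*}
p_1=\Sigma_1-\tfrac1{24},\qquad\Sigma_1^2=\Sigma_{1,1}+\Sigma_1,\\
p_3=\Sigma_3+\tfrac32\Sigma_{1,1}+\tfrac14\Sigma_1+\tfrac7{960},\qquad p_2^2=\Sigma_{2,2}+4\Sigma_3+2\Sigma_{1,1}.
\end{gather*}
The first equation of \eqref{eq:main} thus begins with
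\begin{align*}
f_1&\equiv\tfrac1{24}Q^2&&\bmod x^2,\\
f_{1,1}&\equiv-Qf_1&&\bmod x^3,\\
f_3&\equiv-\tfrac32(Qf_{1,1}+f_1^2)-\tfrac14Q^2f_1-\tfrac7{960}Q^4&&\bmod x^4,\\
f_{2,2}&\equiv-4Qf_3-2Q(Qf_{1,1}+f_1^2)&&\bmod x^5.
\end{align*}
This gives the first four rows of Table~\ref{tab:values}. The last row also needs $f_{1,1,1}$, $f_{3,1}$ and
\[
p_5=\Sigma_5+5\Sigma_{3,1}+\tfrac52\Sigma_{2,2}+\tfrac{10}3\Sigma_{1,1,1}+\tfrac{55}6\Sigma_3+\tfrac{15}4\Sigma_{1,1}+\tfrac1{16}\Sigma_1-\tfrac{31}{8064}.
\]
For $\mu=(2)$, $(1,1)$ and $(4)$ the coefficients of $q_1^d$ are the Euler characteristics $-\frac1{40}$, $\frac1{30}$ and $-\frac{55}{504}$ of \cite[Table~1]{CMZ}.

Theorem~\ref{thm:spin} splits the last row. With the monomials ordered as in the table, the even and the odd component have coefficients
\[
-\tfrac1{10080}(1,19,33,136,192,444,120),\qquad-\tfrac1{5760}(13,172,224,908,1096,2352,560).
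\]

The hyperelliptic components give a check that involves all the Chern numbers at once. For $\mu=(2)$, $(1,1)$ and $(4)$ they are quotients of $\mathcal M_{0,6}$, $\mathcal M_{0,7}$ and $\mathcal M_{0,8}$ of orbifold degree $240$, $720$ and $10080$. Our formulas give the log canonical volumes $\frac{61}{240}$, $\frac{1379}{720}$ and $\frac{49946}{10080}$. The numerators are the log canonical volumes $\int\kappa_1^{n-3}$ of $\overline{\mathcal M}_{0,n}$ for $n=6,7,8$, see \cite{KMZ}.

\end{document}
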